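\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\join}{\bowtie}
\newcommand{\Sym}{\ominus}
\newcommand{\gid}{\gamma^{\mathrm{ID}}}
\newcommand{\cA}{\mathcal A}

\title{A short proof of the classification of extremal graphs\\
for identifying codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of vertices of a graph is an identifying code if the closed
neighbourhoods meet it in nonempty and pairwise different sets. Foucaud,
Guerrini, Kov\v{s}e, Naserasr, Parreau and Valicov determined the connected
graphs on $n$ vertices whose smallest identifying code has $n-1$ elements.
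Their proof is an induction on $n$ with a case analysis.

We give a short, direct and self-contained proof. It uses a single consequence
of extremality: the closed neighbourhoods meet any set of three vertices in at
most four different nonempty sets. It also shows that, among connected graphs
with at least two vertices that have an identifying code, the extremal ones are
characterized by forbidden induced subgraphs on five vertices.
\end{abstract}

\section{Introduction}

An identifying code allows one to recognize each vertex of a graph from the code
vertices in its closed neighbourhood. Karpovsky, Chakrabarty and
Levitin~\cite{KCL98} introduced the notion as a model for locating a faulty
processor in a network. It is a special case of the problem of telling sets
apart by their intersections with a small set, which is also the subject of
Bondy's theorem~\cite{B72} and of the test cover problem~\cite{CGJSY12}.

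Our aim is a simpler proof of the main theorem of~\cite{FGKNPV11}, which lists
the finite connected graphs whose identifying codes can omit one vertex but not
two. We first fix the notation.

All graphs are finite and simple. For a vertex $x$ of $G=(V,E)$, the ball
$B_1(x)$ consists of $x$ and its neighbours. Two distinct vertices with the same
ball are \emph{twins}, and $G$ is \emph{twin-free} if there are no twins. We
write $\overline G$ for the complement of $G$ and $\Sym$ for symmetric
difference. The \emph{join} $G_1\join G_2$ is the disjoint union of $G_1$ and
$G_2$ together with all edges between them. Its complement is the disjoint union
of $\overline{G_1}$ and $\overline{G_2}$.

The \emph{trace} of a vertex $x$ on a set $S\subseteq V$ is $B_1(x)\cap S$. The
set $S$ \emph{dominates} $x$ if this trace is nonempty, and $S$ is an
\emph{identifying code} if the traces on $S$ of all vertices are nonempty and
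pairwise different. Such a code exists exactly when $G$ is twin-free, and then
$\gid(G)$ denotes the least size of one.

A twin-free graph with $n$ vertices and at least one edge has
$\gid(G)\le n-1$~\cite{B01,GM07}, and examples attaining this bound appear
in~\cite{CHL07}. Foucaud, Guerrini, Kov\v{s}e, Naserasr, Parreau and
Valicov~\cite{FGKNPV11} found all the connected examples: they are the stars
$K_{1,t}$ with $t\ge2$ and the connected joins of complements of half-graphs,
with at most one universal vertex added. Their proof finds a vertex whose
deletion preserves connectivity and extremality, applies induction, and then
examines how the vertex can be put back into each type of graph on the list.
It relies on lemmas about joins and about the twins created by a deletion.
Foucaud, Ghareghani and Sharifani~\cite{FGS23} later gave new proofs of the bound
$n-1$ and of two related characterizations, but we know of no essentially
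different proof of this classification.

The proof below never deletes a vertex. A greedy argument, taken from the work
of Crowston, Gutin, Jones, Saurabh and Yeo on test covers~\cite{CGJSY12}, shows
that an extremal graph has at most four nonempty traces on any three vertices.
Our contribution is that this condition alone yields the classification, and
that it is needed in only four explicit configurations.
Section~\ref{sec:prelim} derives the condition, Section~\ref{sec:main} proves
the theorem, and Section~\ref{sec:remarks} discusses related arguments. No
result from the literature is assumed. The results of~\cite{FGKNPV11} on
infinite graphs and on degree bounds are not considered here.

\section{Preliminary results}\label{sec:prelim}

The first lemma is the extension lemma of~\cite[Section~3.1]{CGJSY12}, stated for
identifying codes.

\begin{lemma}\label{lem:extend}
Let $G$ be a twin-free graph on $n$ vertices. If there are $m$ different
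nonempty traces on a set $S$ of vertices, then $\gid(G)\le |S|+n-m$.
\end{lemma}

\begin{proof}
The empty set and the $n$ balls are $n+1$ different sets. Group them into
classes according to their intersection with $S$. There are at least $m+1$
classes. As long as some class has two members, add to $S$ a vertex of their
symmetric difference. Each addition increases the number of classes, so after at
most $n-m$ additions all classes are singletons. The set obtained is an
identifying code.
\end{proof}

We only need this for $|S|=2$ and $|S|=3$. Consider the following property of a
graph.
\begin{equation}\label{eq:star}
\text{\emph{On any set of three vertices there are at most four different
nonempty traces.}}\tag{$*$}
\end{equation}

\begin{corollary}\label{cor:bound}
Let $G$ be a connected twin-free graph on $n\ge2$ vertices. Then
$\gid(G)\le n-1$, and if equality holds then $G$ satisfies~\eqref{eq:star}.
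\end{corollary}

\begin{proof}
Since $G$ is connected and not complete, it has an induced path $abc$. The
traces of $a,b,c$ on $\{a,c\}$ are $\{a\},\{a,c\},\{c\}$, so
Lemma~\ref{lem:extend} gives $\gid(G)\le 2+n-3$. If \eqref{eq:star} fails, the
same lemma gives $\gid(G)\le 3+n-5$.
\end{proof}

\begin{lemma}\label{lem:path}
In a connected graph satisfying~\eqref{eq:star}, every induced path on three
vertices dominates all vertices.
\end{lemma}

\begin{proof}
Suppose that the induced path $abc$ does not. By connectivity there is an edge
$vw$ such that $\{a,b,c\}$ dominates $v$ but not $w$. In particular
$v\notin\{a,b,c\}$. Up to exchanging $a$ and $c$, either $v$ is adjacent to $a$,
or $b$ is its only neighbour on the path. The two rows below give, in these two
cases respectively, a set $S$ and the traces of $a,b,c,v,w$ on it.
\[
\begin{array}{c|ccccc}
S & a & b & c & v & w\\ \hline
\{a,c,w\} & \{a\} & \{a,c\} & \{c\} & \{a,w\}\text{ or }\{a,c,w\} & \{w\}\\
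\{a,b,v\} & \{a,b\} & \{a,b,v\} & \{b\} & \{b,v\} & \{v\}
\end{array}
\]
Each row contradicts~\eqref{eq:star}.
\end{proof}

\section{Graphs with $\gid(G)=|V(G)|-1$}\label{sec:main}

We recall the graphs of the classification, and check that they are extremal.
We then show that \eqref{eq:star} allows no others, treating separately the
graphs with and without three independent vertices.

\begin{definition}[\cite{FGKNPV11}]
For $k\ge1$, the graph $A_k$ has vertices $x_1,\dots,x_{2k}$, with distinct
$x_i,x_j$ adjacent when $|i-j|\le k-1$. The class $\cA$ consists of the joins of
one or more graphs $A_k$, repetitions being allowed, and
$\cA\join K_1=\{G\join K_1 \mid G\in\cA\}$.
\end{definition}

These graphs are easier to handle through their complements. We write
\[
N(x)=V(G)\setminus B_1(x)
\]
for the set of neighbours of $x$ \emph{in $\overline G$}. Thus
$B_1(x)\Sym B_1(y)=N(x)\Sym N(y)$, and $G$ is twin-free exactly when the sets
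$N(x)$ are pairwise different. With $u_i=x_i$ and $w_i=x_{k+i}$ for
$1\le i\le k$, the graph $\overline{A_k}$ is the \emph{half-graph}, given by
\begin{equation}\label{eq:half}
N(u_i)=\{w_i,\dots,w_k\},\qquad N(w_i)=\{u_1,\dots,u_i\}.
\end{equation}
Hence a graph $G$ with at least two vertices lies in $\cA\cup(\cA\join K_1)$ if
and only if $\overline G$ is a disjoint union of half-graphs and at most one
isolated vertex.

\begin{proposition}\label{prop:examples}
Every graph $G$ in $\{K_{1,t}\mid t\ge2\}\cup\cA\cup(\cA\join K_1)$ is
twin-free, and an identifying code of $G$ omits at most one vertex.
\end{proposition}

\begin{proof}
A star with at least two leaves is twin-free. Two omitted leaves would have the
same trace, and if the centre and a leaf were omitted, that leaf would not be
dominated.

Now let $G\in\cA\cup(\cA\join K_1)$. It is twin-free by~\eqref{eq:half}. Let $C$
be an identifying code. In each half-graph of $\overline G$ we have
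\[
N(w_{i-1})\Sym N(w_i)=\{u_i\}\quad(1<i\le k),\qquad
N(u_i)\Sym N(u_{i+1})=\{w_i\}\quad(1\le i<k).
\]
So a vertex $v\notin C$ is the vertex $u_1$ of a half-graph, the vertex $w_k$ of
a half-graph, or the isolated vertex of $\overline G$. Let $v'$ be $w_1$, $u_k$
or $v$, respectively. Then $N(v')\subseteq\{v\}$, so the trace of $v'$ on $C$ is
all of $C$. Only one vertex can have this trace, and the map $v\mapsto v'$ is
injective. Thus $C$ omits at most one vertex.
\end{proof}

\begin{proposition}\label{prop:star}
Let $G$ be a connected twin-free graph satisfying~\eqref{eq:star}. If $G$ has
three independent vertices, then $G\cong K_{1,t}$ for some $t\ge3$.
\end{proposition}

\begin{proof}
Take a maximal independent set $I$ with $|I|\ge3$. We first show that each
vertex $v\notin I$ is adjacent to all of $I$. By maximality, $v$ has a neighbour
$a\in I$. If it has a second neighbour $b\in I$, apply Lemma~\ref{lem:path} to
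the path $avb$. Otherwise, choose distinct $b,c\in I\setminus\{a\}$, so that
there is no edge between $\{a,v\}$ and $\{b,c\}$. As $a$ and $v$ are adjacent
but not twins, some third vertex $s$ is adjacent to exactly one of them. Then
$\{a,v,s\}$ induces a path, so $s$ is adjacent to $b$ and $c$ by
Lemma~\ref{lem:path}. The same lemma, applied to the path $bsc$, makes $s$
adjacent to both $a$ and $v$, a contradiction.

Next, suppose that two vertices $y,z\notin I$ are nonadjacent, and take distinct
$a,b,c\in I$. The traces on $\{a,b,z\}$ include
\[
\begin{array}{ccccc}
a & b & c & y & z\\ \hline
\{a,z\} & \{b,z\} & \{z\} & \{a,b\} & \{a,b,z\}
\end{array}
\]
contrary to~\eqref{eq:star}. So each vertex outside $I$ is adjacent to all other
vertices. Since $G$ is connected and twin-free, there is exactly one such
vertex.
\end{proof}

\begin{proposition}\label{prop:half}
Let $G$ be a twin-free graph satisfying~\eqref{eq:star}. If $G$ does not have
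three independent vertices, then $\overline G$ is a disjoint union of
half-graphs and at most one isolated vertex.
\end{proposition}

\begin{proof}
The graph $\overline G$ has no triangle. We claim that \emph{if $N(a)$ and
$N(b)$ intersect, then one contains the other}. If not, choose
\[
c\in N(a)\cap N(b),\qquad p\in N(a)\setminus N(b),\qquad
q\in N(b)\setminus N(a).
\]
Neither $ab$ nor $cp$ is an edge of $\overline G$, as either would complete a
triangle. So $a,b,p$ are distinct, and in $G$ the traces on $\{a,b,p\}$ include
\[
\begin{array}{ccccc}
a & b & c & p & q\\ \hline
\{a,b\} & \{a,b,p\} & \{p\} & \{b,p\} & \{a\}\text{ or }\{a,p\}
\end{array}
\]
contrary to~\eqref{eq:star}. This proves the claim.

Since the sets $N(x)$ are pairwise different, $\overline G$ has at most one
isolated vertex. In any other component of $\overline G$, choose an edge $xy$
maximizing $|N(x)|+|N(y)|$. Put $U=N(y)$ and $W=N(x)$. These sets are disjoint,
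as there is no triangle. For $u\in U$, the choice of $xy$ gives
$|N(u)|\le|N(x)|$, and $y\in N(u)\cap N(x)$, so $N(u)\subseteq W$ by the claim.
In the same way $N(w)\subseteq U$ for $w\in W$. Hence the component is bipartite
with sides $U$ and $W$.

The sets $N(w)$, $w\in W$, are pairwise different and all contain $x$. By the
claim they form a strictly increasing chain of nonempty subsets of $U$, so
$|W|\le|U|$. By symmetry $|U|=|W|=k$, say, and the sets of the chain must have
sizes $1,2,\dots,k$. We can therefore number the vertices so that
$N(w_i)=\{u_1,\dots,u_i\}$ for all $i$. The component is a half-graph.
\end{proof}

The classification of~\cite{FGKNPV11} is the equivalence of (i) and (iii) below.
Its statement there excludes $A_1$, which is automatic because $A_1$ is
disconnected. The one-vertex graph satisfies neither (i) nor (iii).

\begin{theorem}\label{thm:main}
For a connected graph $G$ on $n\ge2$ vertices, the following are equivalent:
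\begin{enumerate}
\item[(i)] $G$ has an identifying code and $\gid(G)=n-1$;
\item[(ii)] $G$ is twin-free and satisfies~\eqref{eq:star};
\item[(iii)] $G\in\{K_{1,t}\mid t\ge2\}\cup\cA\cup(\cA\join K_1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary~\ref{cor:bound} shows that (i) implies (ii).
Propositions~\ref{prop:star} and~\ref{prop:half} show that (ii) implies (iii).
If (iii) holds, then $G$ is twin-free and $\gid(G)\ge n-1$ by
Proposition~\ref{prop:examples}, while $\gid(G)\le n-1$ by
Corollary~\ref{cor:bound}.
\end{proof}

The proof also gives a description by forbidden induced subgraphs.

\begin{corollary}
A connected twin-free graph $G$ on $n\ge2$ vertices has $\gid(G)=n-1$ if and
only if no induced subgraph of $G$ on five vertices has an identifying code of
size three.
\end{corollary}

\begin{proof}
Such a subgraph violates~\eqref{eq:star}. Conversely, Lemma~\ref{lem:path} and
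Propositions~\ref{prop:star} and~\ref{prop:half} use \eqref{eq:star} only to
exclude the four displayed rows of traces. In each row the three chosen vertices
are among the five listed ones, so they form an identifying code of the subgraph
induced by those five. If $G$ has no such subgraph, the same proofs therefore
give (iii), and hence (i).
\end{proof}

\section{Remarks}\label{sec:remarks}

We finish by relating the steps of the proof to earlier work.

\medskip\noindent{\bf Remark 1.}
Crowston et al.~\cite[Section~3.1]{CGJSY12} show that a test cover of size at
most $r-k$ on $r$ items exists if and only if some $t\le 2k$ tests split the
items into at least $t+k$ classes. With $r=n+1$ and $k=3$, this says that the
inequality $\gid(G)\le n-2$ is always witnessed by the traces on at most six
vertices. Theorem~\ref{thm:main} shows that three vertices suffice in a
connected twin-free graph. The claim in Proposition~\ref{prop:half} is analogous
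to a lemma of~\cite[Section~3.2]{CGJSY12}, in which certain parts of tests are
shown to be nested or disjoint.

\medskip\noindent{\bf Remark 2.}
The conclusion of Lemma~\ref{lem:path} says that $\overline G$ has no induced
paw (a triangle with a pendant edge). Olariu~\cite{O88} proved that a connected
paw-free graph is triangle-free or complete multipartite. This dichotomy lies
behind our two cases, and the first paragraph of the proof of
Proposition~\ref{prop:star} is a direct argument for the part of it that we
need.

\medskip\noindent{\bf Remark 3.}
That the graphs $A_k$ are complements of half-graphs is noted
in~\cite{FGRS21,FL22}. The forced vertices in Proposition~\ref{prop:examples}
are found as in~\cite{FGKNPV11}, and the last paragraph of the proof of
Proposition~\ref{prop:half} is the standard description of bipartite graphs with
nested neighbourhoods. Half-graphs are also the connected extremal graphs for
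open neighbourhood location-domination~\cite{FGRS21,FGS23}.

\begin{thebibliography}{99}

\bibitem{B01}
N.~Bertrand, \emph{Codes identifiants et codes localisateurs-dominateurs sur
certains graphes}, Master's thesis, ENST, Paris, 2001.

\bibitem{B72}
J.~A.~Bondy, Induced subsets, \emph{J. Combin. Theory Ser. B} 12 (1972),
201--202.

\bibitem{CHL07}
I.~Charon, O.~Hudry and A.~Lobstein, Extremal cardinalities for identifying and
locating-dominating codes in graphs, \emph{Discrete Math.} 307 (2007), 356--366.

\bibitem{CGJSY12}
R.~Crowston, G.~Gutin, M.~Jones, S.~Saurabh and A.~Yeo, Parameterized study of
the test cover problem, arXiv:1212.0117 (2012).

\bibitem{FGRS21}
F.~Foucaud, N.~Ghareghani, A.~Roshany-Tabrizi and P.~Sharifani, Characterizing
extremal graphs for open neighbourhood location-domination, arXiv:2101.05322
(2021).

\bibitem{FGS23}
F.~Foucaud, N.~Ghareghani and P.~Sharifani, Extremal digraphs for open
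neighbourhood location-domination and identifying codes, arXiv:2302.02152
(2023).

\bibitem{FGKNPV11}
F.~Foucaud, E.~Guerrini, M.~Kov\v{s}e, R.~Naserasr, A.~Parreau and P.~Valicov,
Extremal graphs for the identifying code problem, \emph{European J. Combin.} 32
(2011), 628--638; arXiv:1004.5230.

\bibitem{FL22}
F.~Foucaud and T.~Lehtil\"a, Revisiting and improving upper bounds for
identifying codes, arXiv:2204.05250 (2022).

\bibitem{GM07}
S.~Gravier and J.~Moncel, On graphs having a $V\setminus\{x\}$ set as an
identifying code, \emph{Discrete Math.} 307 (2007), 432--434.

\bibitem{KCL98}
M.~G.~Karpovsky, K.~Chakrabarty and L.~B.~Levitin, On a new class of codes for
identifying vertices in graphs, \emph{IEEE Trans. Inform. Theory} 44 (1998),
599--611.

\bibitem{O88}
S.~Olariu, Paw-free graphs, \emph{Inform. Process. Lett.} 28 (1988), 53--54.

\end{thebibliography}

\end{document}
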